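\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{mthm}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{defn}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathcal{G}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cor}{cor}

\title{Regular branch pro-$p$ groups are not of type $FP_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benli proved that the profinite completion of the Grigorchuk group is not finitely presented. We prove the same for every finitely generated group of bounded tree automorphisms which acts on the levels by $p$-groups and is not virtually abelian. We also show that every regular branch pro-$p$ group has infinite dimensional mod $p$ cohomology in all sufficiently large degrees. For the Grigorchuk group this happens in every degree $n\geq 2$, and the $n$-th mod $2$ Betti number of its $m$-th congruence quotient has order exactly $m^{n-1}$.
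\end{abstract}

Groups acting on rooted trees supply many of the standard examples of finitely generated groups without a finite presentation. Whether their completions are finitely presented is a separate question, because infinitely many relations of a discrete group may follow from finitely many profinite ones. Benli \cite{Ben} answered it for the first Grigorchuk group $\Gr$. From explicit presentations of the quotients $\Gr_m=\Gr/\St_{\Gr}(m)$ he found that $\dim H^2(\Gr_m,\F_2)=2m+1$ for $m\geq3$, and he deduced that $H^2(\hat\Gr,\F_2)$ is infinite dimensional. This computation, recently used again in \cite{TK}, concerns one group and one cohomological degree.

We remove both restrictions.

\begin{thm}
\begin{enumerate}
\item[(A)] Let $\Gamma$ be a finitely generated group of bounded automorphisms of a regular rooted tree, acting on each level as a $p$-group. The profinite completion of $\Gamma$ is finitely presented if and only if $\Gamma$ is virtually abelian. The same holds for its pro-$p$ completion.
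\item[(B)] For every regular branch pro-$p$ group $G$ there is an integer $\phi(G)\geq0$ such that, for every open subgroup $U$, the space $H^n(U,\F_p)$ is infinite dimensional exactly when $n>\phi(G)$. In particular $G$ is not of type $FP_\infty$.
\item[(C)] For the Grigorchuk group, $\phi(\hat\Gr)=1$, and $\dim H^n(\Gr_m,\F_2)\asymp m^{n-1}$ for each $n\geq1$.
\end{enumerate}
\end{thm}

Part (A) assumes neither self-similarity nor branching, and on the binary tree its hypothesis about $p$-groups is automatic. Part (B) assumes neither torsion nor contraction. The proofs use no explicit presentation, and go in four steps:

\begin{enumerate}
\item From one class which is nonzero on the branching subgroup, corestriction produces infinitely many such classes, in the same degree and in all higher degrees (Theorem \ref{T1}).
\item An inequality between Poincar\'e series, examined at their radius of convergence, shows that such a class always exists (Theorem \ref{T2}).
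\item Counting orbits on tuples of vertices gives the growth of the cohomology of the finite quotients (Theorem \ref{T3}).
\item Residually $p$ covers show that, for groups of bounded automorphisms, the failure occurs already in degree two (Theorems \ref{T4} and \ref{T5}).
\end{enumerate}

Section 1 fixes the definitions. Section 2 states the results and compares them with earlier work. The proofs, with their lemmas, are in Section 3.

\textbf{Notation:}

Throughout, $p$ is a prime, and $H^n(G)$ is the continuous cohomology group $H^n(G,\F_p)$. The restriction of a class $\alpha$ to a subgroup $K$ is $\alpha|_K$. For a pro-$p$ group, $\Phi(G)$ is the Frattini subgroup and $d(G)=\dim H^1(G)$. The profinite and pro-$p$ completions of $\Gamma$ are $\hat\Gamma$ and $\hat\Gamma_p$. We write $f\preccurlyeq g$ for a coefficientwise inequality of series, and $a_m\asymp b_m$ if $a_m/b_m$ lies between two positive constants for all large $m$.

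\section{Preliminaries}

\subsection*{Automorphisms of rooted trees}

Let $X$ be a finite alphabet with $|X|\geq2$. We write $X^*$ for the tree of finite words, $X^m$ for its $m$-th level and $X^\omega$ for the set of infinite words. Automorphisms act on the left. The section $g|_v$ is given by $g(vw)=g(v)g|_v(w)$, so that $(gh)|_v=g|_{h(v)}h|_v$. We let $\sigma_v(g)$ be the automorphism which acts as $g$ on the subtree $vX^*$ and fixes all other vertices.

For $G\leq\Aut(X^*)$, the stabilizer of a vertex is $\St(v)$, the pointwise stabilizer of $X^m$ is $\St_G(m)$, and $G_m=G/\St_G(m)$. The group $G$ is \emph{self-similar} if it contains the sections of its elements. In this case there are homomorphisms
$$\pi_v:\St(v)\longrightarrow G,\qquad g\mapsto g|_v .$$

\begin{defn}
A self-similar group $G$ which is transitive on every level is regular branch over a normal subgroup $K$ of finite index if $\sigma_x(K)\leq K$ for all $x\in X$. A regular branch pro-$p$ group is a closed pro-$p$ subgroup of $\Aut(X^*)$ which is regular branch over an open subgroup.
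\end{defn}

Normality of $K$ is no restriction, since one can pass to its core. For a regular branch pro-$p$ group put
$$K^{(m)}=\prod_{v\in X^m}\sigma_v(K)\cong K^{X^m}.$$
These subgroups are normal in $G$ and decrease with $m$. If $\St_G(D)\leq K$, then $\St_G(m+D)\leq K^{(m)}\leq\St_G(m)$, so they form a basis of open neighborhoods of the identity. As $G$ is infinite, it follows that $K^{(1)}\neq K$. The group $G$ is also regular branch over $\St_G(D)$, and for this choice of $K$ we have $G/K^{(m)}=G_{m+D}$.

\begin{defn}
Let $A_D$ be the finite group of automorphisms whose sections at level $D$ are trivial. An automorphism $g$ is bounded if there are an integer $D$ and a finite set $\Sigma(g)\subset X^\omega$ such that $g|_v\in A_D$ whenever $v$ is not a prefix of an element of $\Sigma(g)$.
\end{defn}

This is the definition in \cite{Nek}. It does not require $g$ to be given by a finite automaton.

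\begin{thm}[Nekrashevych {\cite[\S4.2]{Nek}}]
The bounded automorphisms of $X^*$ form a group with no non-abelian free subgroup.
\end{thm}

\subsection*{Cohomology of pro-$p$ groups}

We refer to \cite{NSW} for the standard tools. A pro-$p$ group $G$ is of type $FP_n$ if and only if $H^i(G)$ is finite for all $i\leq n$ (see \cite{King}), and of type $FP_\infty$ if this holds for all $n$. Types $FP_1$ and $FP_2$ amount to finite generation and finite presentability as a pro-$p$ group.

If $M$ is a bounded below complex of discrete $\F_p[G]$-modules, then $H^n(G,M)$ denotes hypercohomology, and we put
$$P(G,M)=\sum_n\dim H^n(G,M)\,t^n,\qquad P(G)=P(G,\F_p).$$
Infinite coefficients are allowed.

\begin{lem}\label{index}
Let $V$ be an open subgroup of index $p^k$ in a pro-$p$ group $U$, and write $(1-t)^{-k}=\sum c_it^i$. Then:
\begin{enumerate}
\item[(a)] $P(V,M)\preccurlyeq p^kP(U,M)$.
\item[(b)] $P(U,M)\preccurlyeq(1-t)^{-k}P(V,M)$.
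\item[(c)] If $V$ is normal, the kernel of $H^n(U)\to H^n(V)$ has dimension at most $\sum_{i=1}^nc_i\dim H^{n-i}(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) and (b), a subnormal chain reduces us to $k=1$ and $V$ normal. Shapiro's lemma gives $H^*(V,M)=H^*(U,\F_p[U/V]\otimes M)$, and $\F_p[U/V]$ has a filtration with $p$ trivial one-dimensional factors. This proves (a). In the Hochschild--Serre spectral sequence, $H^i(U/V,H^j(V,M))$ is a subquotient of $H^j(V,M)$ because $U/V$ is cyclic. This proves (b).

The kernel in (c) is filtered by subquotients of $H^i(U/V,H^{n-i}(V))$ with $1\leq i\leq n$. Bound these by applying (b) to the trivial subgroup of $U/V$.
\end{proof}

\section{Main Theorems}

\subsection*{Cohomology of regular branch pro-$p$ groups}

The Grigorchuk group $\Gr$ is an infinite $2$-group generated by four bounded automorphisms of the binary tree. It is regular branch, and each of its subgroups of finite index contains a level stabilizer \cite{Gri00}. So $\hat\Gr$ is its closure in $\Aut(X^*)$, and is a regular branch pro-$2$ group. Our starting point is the following result.

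\begin{thm}[Benli \cite{Ben}]
The space $H^2(\hat\Gr,\F_2)$ is infinite dimensional, so $\hat\Gr$ is not finitely presented.
\end{thm}

For a general regular branch pro-$p$ group, we show that finiteness is governed by restriction to $K$.

\begin{defn}
Let $\phi(G)$ be the supremum of the integers $n\geq0$ such that the restriction $H^i(G)\to H^i(K)$ is zero for $1\leq i\leq n$.
\end{defn}

\begin{mthm}\label{T1}
Let $G$ be a regular branch pro-$p$ group over $K$, and let $U$ be an open subgroup.
\begin{enumerate}
\item[(a)] If $n\leq\phi(G)$, then $H^n(U)$ is finite.
\item[(b)] If $n>\phi(G)$, then the restriction $H^n(G)\to H^n(U)$ has infinite dimensional image. Moreover, for some $c>0$ and all large $m$, the image of $H^n(G/K^{(m)})$ in $H^n(G)$ has dimension at least $c\,m^{n-\phi(G)}$.
\end{enumerate}
\end{mthm}

Thus $G$ is of type $FP_n$ exactly when $n\leq\phi(G)$, and $\phi(G)$ does not depend on $K$. For $n=1$, a criterion in terms of commutator subgroups was given by Bondarenko and Samoilovych \cite{BS}. The idea of shifting relations down the tree underlies the computations of Schur multipliers of discrete branch groups by Grigorchuk \cite{Gri99} and Bartholdi \cite{Bar}. The operators $T_m$ of Section 3.1 are a cohomological form of that shift.

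The next theorem rules out $\phi(G)=\infty$. Together with Theorem \ref{T1} it gives part (B).

\begin{mthm}\label{T2}
For every regular branch pro-$p$ group, $\phi(G)$ is finite.
\end{mthm}

The proof is in Section 3.2. Its analytic step adapts a device of Rudin \cite{Rud} and of Foss and Korshunov \cite{FK} from the study of heavy-tailed distributions.

\subsection*{Cohomology of the finite quotients}

Benli's formula $\dim H^2(\Gr_m,\F_2)=2m+1$ shows linear growth in degree two. In Section 3.3 we find the order of growth in every degree.

\begin{mthm}\label{T3}
Let $G$ be a finitely generated regular branch pro-$p$ group and let $n\geq1$. Then $\dim H^n(G_m)=O(m^{n-1})$. If $G$ is not finitely presented, then $\dim H^n(G_m)\asymp m^{n-1}$.
\end{mthm}

\subsection*{Completions of groups of bounded automorphisms}

Finitely presented covers of discrete groups such as $\Gr$ were studied by Grigorchuk and de la Harpe \cite{GH}, by Erschler \cite{Ers}, and by Benli, Grigorchuk and de la Harpe \cite{BGH}. The method is to let the sections at a deep level take values in a virtually free group. In Section 3.4 we do this for arbitrary bounded automorphisms. For actions by $p$-groups the resulting covers are residually $p$, which leads to part (A).

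\begin{mthm}\label{T4}
Let $\Gamma$ be a finitely generated group of bounded automorphisms of $X^*$ such that every $\Gamma_m$ is a $p$-group. The following are equivalent:
\begin{enumerate}
\item[(i)] $\hat\Gamma$ is finitely presented as a profinite group;
\item[(ii)] $\hat\Gamma_p$ is finitely presented as a pro-$p$ group;
\item[(iii)] $\Gamma$ is virtually abelian.
\end{enumerate}
\end{mthm}

For example, the completions are not finitely presented for the Basilica group, for the Gupta--Sidki groups, or for any of the uncountably many groups $G_\omega$ of intermediate growth in \cite{Gri84}.

The hypothesis about $p$-groups cannot be dropped. The following example, of a kind introduced by Neumann \cite{Neu} and Segal \cite{Seg}, is also treated in Section 3.4.

\begin{prop}
There is a finitely generated regular branch group of bounded automorphisms which is not virtually abelian and whose profinite completion is finitely presented.
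\end{prop}

Our last theorem combines the preceding ones.

\begin{mthm}\label{T5}
Let $\Gamma$ be as in Theorem \ref{T4}. Suppose that $\Gamma$ is regular branch and that each normal subgroup of $p$-power index contains a level stabilizer. Then $H^n(U)$ is infinite dimensional for every $n\geq2$ and every open $U\leq\hat\Gamma_p$. Moreover $\dim H^n(\Gamma_m)\asymp m^{n-1}$ for every $n\geq1$.
\end{mthm}

\begin{proof}
The completion $G=\hat\Gamma_p$ is the closure of $\Gamma$. So it is a finitely generated regular branch pro-$p$ group with $G_m=\Gamma_m$. By Lemma \ref{rank} below, its open subgroups need unboundedly many generators. Hence $\Gamma$ is not virtually abelian, and $G$ is not finitely presented by Theorem \ref{T4}. Thus $\phi(G)=1$, and Theorems \ref{T1} and \ref{T3} apply.
\end{proof}

Taking $\Gamma=\Gr$ gives part (C). The hypotheses also hold for every GGS-group with non-constant defining vector on the $p$-ary tree, $p$ odd, since these groups are regular branch \cite{FZ} and have the congruence subgroup property \cite{FGU}.

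We do not determine which values $\phi(G)$ can take in general. In particular, we do not prove that a regular branch pro-$p$ group is never finitely presented.

\section{Proofs of Theorems}

In Sections 3.1--3.3, $G$ is a regular branch pro-$p$ group over $K$. We put
$$q=p^e=[G:K],\qquad R_v=\ker\pi_v .$$
For $g\in G$ and $h\in\St(v)$ we have $\pi_{g(v)}(ghg^{-1})=g|_v\,\pi_v(h)\,(g|_v)^{-1}$. Inner automorphisms act trivially on $H^*(G)$, so conjugation by $g$ satisfies
\begin{equation}\label{conj}
g_*(\pi_v^*\alpha)=\pi_{g(v)}^*\alpha\qquad\text{for }\alpha\in H^*(G).
\end{equation}

\subsection{Moving cohomology classes down the tree}

Here we prove Theorem \ref{T1}. We begin with two facts about vertex stabilizers.

\begin{lem}\label{rank}
Both $d(R_v)$ and $d(\St(v))$ tend to infinity with the level of $v$.
\end{lem}

\begin{proof}
Let $v\in X^m$, and let $v_j$ be its prefix of length $j$. Since a $p$-group is transitive on $X$, the number $|X|$ is a power of $p$. For $j<m$, the group $\St(v)$ acts as a $p$-group on the children of $v_j$ and fixes $v_{j+1}$. So it fixes a second child $w_j$. The subtrees at $w_0,\ldots,w_{m-1},v$ are pairwise disjoint, and hence $\sigma_{w_j}(K)\leq R_v$.

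Let $L$ be $R_v$ or $\St(v)$, and let $Q=G/K^{(1)}$. The maps $\pi_{w_j}$ induce a homomorphism $L\to Q^m$. Its image contains $(K/K^{(1)})^m$, so has order at least $p^m$. If $d(L)$ is finite, there are at most $|Q|^{d(L)}$ continuous homomorphisms $L\to Q$. Therefore $p^m\leq|Q|^{|Q|^{d(L)}}$.
\end{proof}

\begin{lem}\label{character}
There are a vertex $u$, an element $y\in K\cap R_u$ and a class $\beta\in H^1(\St(u))$ with $\beta(y)\neq0$.
\end{lem}

\begin{proof}
Suppose that $G$ is finitely generated. The group $\St(u)/(K\cap R_u)$ has a normal subgroup of order at most $q$ with quotient $\pi_u(\St(u))$, and this quotient lies between $K$ and $G$. So the group needs at most $d(K)+2e$ generators. By Lemma \ref{rank}, $K\cap R_u\not\leq\Phi(\St(u))$ when $u$ is deep enough, as required.

If $G$ is not finitely generated, then $K\not\leq\Phi(G)$. Choose $\chi\in H^1(G)$ and $k\in K$ with $\chi(k)\neq0$. Take $u\in X$ and a second letter $w$ fixed by $\St(u)$. Then $y=\sigma_w(k)$ and $\beta=\chi\circ\pi_w$ work.
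\end{proof}

For $\alpha\in H^n(G)$ with $n\geq1$, and for $v\in X^m$, define
$$T_m\alpha=\cor_{\St(v)}^G\,\pi_v^*\alpha\in H^n(G).$$
By (\ref{conj}) this does not depend on the choice of $v$.

\begin{lem}\label{T}
\begin{enumerate}
\item[(a)] For $w\in X^m$, the pullback of $T_m\alpha$ along $\sigma_w:K\to G$ is $\alpha|_K$.
\item[(b)] If $\alpha$ vanishes on $K^{(j)}$, then $T_m\alpha$ vanishes on $K^{(j+m)}$.
\item[(c)] If $\alpha$ is inflated from $G/K^{(j)}$, then $T_m\alpha$ is inflated from $G/K^{(j+m)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The subgroup $K^{(m)}$ is normal in $G$ and lies in $\St(v)$. The double coset formula and (\ref{conj}) give
$$(T_m\alpha)|_{K^{(m)}}=\sum_{w\in X^m}(\pi_w^*\alpha)|_{K^{(m)}} .$$
Now $\pi_w\sigma_w$ is the inclusion of $K$, and $\pi_{w'}\sigma_w$ is trivial for $w'\neq w$. This gives (a). Since $\pi_w(K^{(j+m)})=K^{(j)}$, we get (b). The same equality gives (c), because corestriction commutes with inflation.
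\end{proof}

Fix $u,y,\beta$ as in Lemma \ref{character}, and an integer $r>|u|$ such that $\beta$ vanishes on $K^{(r)}$. For $\alpha\in H^n(G)$ with $n\geq1$, define
$$S\alpha=\cor_{\St(u)}^G\bigl(\beta\cup\pi_u^*T_{r-|u|}\alpha\bigr)\in H^{n+1}(G).$$

\begin{lem}\label{S}
\begin{enumerate}
\item[(a)] If $\alpha|_K\neq0$, then $(S\alpha)|_K\neq0$.
\item[(b)] The class $S\alpha$ vanishes on $K^{(r)}$.
\item[(c)] If $\alpha$ is inflated from $G/K^{(j)}$, then $S\alpha$ is inflated from $G/K^{(j+r)}$.
\end{enumerate}
\end{lem}

\begin{proof}
All conjugates of $\beta$ vanish on $K^{(r)}$, so (b) follows from the double coset formula. Part (c) follows as in Lemma \ref{T}.

For (a), put $\gamma=T_{r-|u|}\alpha$ and choose $v=uv'\in X^r$. Since $y$ acts trivially on $uX^*$, it commutes with $N=\sigma_v(K)$. We obtain a homomorphism
$$\iota:\Z_p\times K\longrightarrow K,\qquad (z,k)\mapsto y^z\sigma_v(k).$$
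Its image $L$ fixes $u$. By the double coset formula, $(S\alpha)|_L$ is a sum over the $L$-orbits on $X^{|u|}$. The orbit of $w=g(u)$ contributes
$$\cor_{L\cap\St(w)}^L\bigl((g_*\beta\cup\pi_w^*\gamma)|_{L\cap\St(w)}\bigr).$$

If $w\neq u$, then both $g_*\beta$ and $\pi_w$ are trivial on $N$, so this term is inflated from $L/N$. Its pullback along $\iota$ therefore comes from $H^{n+1}(\Z_p)=0$.

The orbit $\{u\}$ remains. We have $\pi_u\iota(z,k)=\sigma_{v'}(k)$, and $\sigma_{v'}^*\gamma=\alpha|_K$ by Lemma \ref{T}(a). Hence
$$\iota^*S\alpha=\beta(y)\,\xi\times\alpha|_K,$$
where $\xi\in H^1(\Z_p)$ is reduction modulo $p$. This is nonzero by the K\"unneth formula.
\end{proof}

\textbf{Proof of Theorem \ref{T1}.} We prove (a) by induction on $n$, the case $n=0$ being clear. If $1\leq n\leq\phi(G)$, then $H^n(G)$ is the kernel of restriction to $K$. It is finite by Lemma \ref{index}(c) and the induction hypothesis for $K$. Lemma \ref{index}(a) then shows that $H^n(U)$ is finite.

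For (b), write $\phi=\phi(G)$ and choose $\alpha\in H^{\phi+1}(G)$ with $\alpha|_K\neq0$. Take $r$ above so large that $\alpha$ is inflated from $G/K^{(r)}$. For $n>\phi$ define indexed families in $H^n(G)$ by
$$\mathcal C_{\phi+1}=(\alpha),\qquad \mathcal B_n=(T_{ri}\gamma)_{i\geq0,\ \gamma\in\mathcal C_n},\qquad \mathcal C_{n+1}=(S\gamma)_{\gamma\in\mathcal B_n}.$$
Every member of $\mathcal C_n$ vanishes on $K^{(r)}$.

We claim that each family is linearly independent after restriction to $K$. This holds for $\mathcal C_{\phi+1}$, and it passes from $\mathcal B_n$ to $\mathcal C_{n+1}$ by Lemma \ref{S}(a). Suppose that it holds for $\mathcal C_n$ but fails for $\mathcal B_n$. Then some sum $\sum_{i=0}^aT_{ri}\gamma_i$ vanishes on $K$, where the $\gamma_i$ are linear combinations of $\mathcal C_n$ and the combination $\gamma_a$ is nontrivial. The terms with $i<a$ vanish on $K^{(ra)}$ by Lemma \ref{T}(b). Pulling back along $\sigma_w$ with $w\in X^{ra}$ gives $\gamma_a|_K=0$, a contradiction. This proves the claim.

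Choose $j$ with $K^{(j)}\leq U$. By Lemma \ref{T}(a), the infinitely many classes $T_j\gamma$, $\gamma\in\mathcal B_n$, have linearly independent restrictions to $U$.

Finally, $\mathcal B_n$ is indexed by tuples $(i_1,\ldots,i_{n-\phi})$ of nonnegative integers. By Lemmas \ref{T}(c) and \ref{S}(c), a member is inflated from $G/K^{(m)}$ as soon as $r(n-\phi+i_1+\cdots+i_{n-\phi})\leq m$. There are $\binom{\lfloor m/r\rfloor}{n-\phi}$ such tuples. \qed

\subsection{Finiteness of $\phi(G)$}

Here we prove Theorem \ref{T2}. Assume throughout this subsection that $\phi(G)=\infty$. We shall deduce that $d(R_v)$ is bounded, contrary to Lemma \ref{rank}. By Theorem \ref{T1}, the series
$$A=P(K)=\sum a_nt^n,\qquad P(G)=\sum b_nt^n$$
have finite coefficients. Let $\rho$ be the radius of convergence of $A$.

\begin{lem}\label{radius}
We have $0<\rho<1$, and both $A$ and $P(G)$ converge at $\rho$.
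\end{lem}

\begin{proof}
Restriction to $K$ is zero in all positive degrees. So Lemma \ref{index}(a) and (c) give
$$A\preccurlyeq qP(G)\preccurlyeq q+hA,\qquad\text{where } h=q\bigl((1-t)^{-e}-1\bigr).$$
As $h(0)=0$, induction on the degree gives $A\preccurlyeq q/(1-h)$. Hence $\rho>0$.

Put $c=[K:K^{(1)}]$. The K\"unneth formula and Lemma \ref{index}(a) give
$$A^{|X|}=P(K^{(1)})\preccurlyeq cA .$$
Since $a_1>0$, comparing degrees shows that $A$ is not a polynomial. Its coefficients are integers, so $A(1)=\infty$ and $\rho\leq1$. The same inequality gives $A(t)^{|X|-1}\leq c$ for $0<t<\rho$. By monotone convergence $A(\rho)<\infty$, and so $\rho<1$. Lastly, $P(G)\preccurlyeq(1-t)^{-e}A$ converges at $\rho$.
\end{proof}

For an integer $L\geq1$, split $A$ as $A_0+B$, where
$$A_0=\sum_{n<L}a_nt^n,\qquad B=\sum_{n\geq L}a_nt^n .$$
The next lemma comes from comparing $H^*(K^{(m)})$ with the part in which one specified tensor factor has degree at least $L$. What matters is that the first term on the right does not depend on $m$.

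\begin{lem}\label{ineq}
Let $m\geq1$, $v\in X^m$, $N=|X|^m$ and $p^k=[G:K^{(m)}]$. Then
\begin{equation}\label{main}
d(R_v)\,tB\preccurlyeq\frac{qA}{(1-t)^e}+\frac{q}{(1-t)^k}\Bigl(tA_0^N+N^2B^2A^{N-2}+Nq\,b_Lt^LA^{N-1}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $I$ be a minimal injective resolution of $\F_p$ by discrete $\F_p[G]$-modules. Thus $I^n$ is a sum of $b_n$ copies of the module of continuous functions $G\to\F_p$, and it is injective over every open subgroup. Let $J$ be the subcomplex of $I$ formed by the terms of degree at least $L$. The space $H^n(K,J)$ is zero for $n<L$, equals $H^n(K)$ for $n>L$, and maps onto $H^L(K)$ for $n=L$. Since $\dim(I^L)^K=qb_L$, we have
$$P(K,J)=B+\kappa t^L\qquad\text{with }0\leq\kappa\leq qb_L .$$

The complex $\pi_v^*I$ is a resolution of $\F_p$ over $\St(v)$. So there is a $\St(v)$-equivariant chain map $\pi_v^*I\to I$ extending the identity of $\F_p$. Restricting it to $\pi_v^*J$ and inducing, we obtain a $G$-equivariant chain map
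$$f:E=\F_p[G]\otimes_{\F_p[\St(v)]}\pi_v^*J\longrightarrow I .$$
We estimate $P(G,E)$ from below and from above.

By Shapiro's lemma, $P(G,E)=P(\St(v),\pi_v^*J)$. The subgroup $\pi_v^{-1}(K)=\sigma_v(K)\times R_v$ has index at most $q$ in $\St(v)$, and $R_v$ acts trivially on $\pi_v^*J$. Lemma \ref{index}(a) and the K\"unneth formula give
\begin{equation}\label{lower}
d(R_v)\,tB\preccurlyeq P(R_v)P(K,J)\preccurlyeq qP(G,E).
\end{equation}

Let $Z$ be the mapping cone of $f$. The exact sequence $H^{n-1}(G,Z)\to H^n(G,E)\to H^n(G)$ and Lemma \ref{index}(b) give
\begin{equation}\label{upper}
P(G,E)\preccurlyeq P(G)+tP(G,Z)\preccurlyeq\frac{A}{(1-t)^e}+\frac{tP(K^{(m)},Z)}{(1-t)^k}.
\end{equation}

To compute the last term, consider the $G$-equivariant map
$$f_*:H^*(K^{(m)},E)\longrightarrow H^*(K^{(m)})=\bigotimes_{w\in X^m}H^*(K).$$
Its source is a direct sum of $N$ spaces, indexed by $X^m$ and permuted transitively by $G$. The summand indexed by $v$ is $H^*(K,J)\otimes\bigotimes_{w\neq v}H^*(K)$, and on it $f_*$ is induced by the inclusion $J\subset I$. Its image is therefore spanned by the tensors whose factor at $v$ has degree at least $L$. Conjugation by $G$ permutes the tensor factors and applies graded automorphisms to them. Hence the image of $f_*$ is spanned by the tensors with at least one factor of degree at least $L$.

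The source, image and cokernel of $f_*$ thus have the series $N(B+\kappa t^L)A^{N-1}$, $A^N-A_0^N$ and $A_0^N$. The long exact sequence of the cone yields
\begin{equation}\label{cone}
tP(K^{(m)},Z)=tA_0^N+N(B+\kappa t^L)A^{N-1}-(A^N-A_0^N).
\end{equation}
Since $A^j-A_0^j\preccurlyeq jBA^{j-1}$ for $j\geq1$, we also have
$$NBA^{N-1}-(A^N-A_0^N)=B\sum_{j=1}^{N-1}A^{N-1-j}(A^j-A_0^j)\preccurlyeq N^2B^2A^{N-2}.$$
Combining this with (\ref{lower}), (\ref{upper}) and (\ref{cone}) proves the lemma.
\end{proof}

We now need a way to measure series that ignores the polynomial $tA_0^N$. Let $\mathcal P$ be the set of power series with nonnegative real coefficients which converge at $\rho$.

\begin{lem}\label{delta}
For each $\eta>0$ there is a function $\delta:\mathcal P\to[0,\infty]$ such that:
\begin{enumerate}
\item[(a)] $\delta$ is monotone for $\preccurlyeq$, subadditive and positively homogeneous;
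\item[(b)] $\delta(A)=\eta$, and $\delta(f)=0$ if the radius of convergence of $f$ exceeds $\rho$;
\item[(c)] $\delta(tf)\geq\rho\,\delta(f)$;
\item[(d)] $\delta(fg)\leq(f(\rho)+\delta(f))(g(\rho)+\delta(g))-f(\rho)g(\rho)$ if $\delta(f),\delta(g)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\geq1$ and $f=\sum f_nt^n\in\mathcal P$, put
$$\delta_j(f)=\sum_nf_n\rho^n\bigl(s_j^{\min(n,j)}-1\bigr),$$
where $s_j>1$ is chosen so that $\delta_j(A)=\eta$. This is possible because, as a function of $s_j$, the sum for $A$ is a polynomial which increases from $0$ to $\infty$ on $[1,\infty)$. For any fixed $s>1$,
$$\lim_{j\to\infty}\sum_na_n\rho^ns^{\min(n,j)}=A(\rho s)=\infty .$$
Hence $s_j\to1$. Define $\delta=\limsup_j\delta_j$.

Properties (a) and (c) hold for each $\delta_j$. So does (d), since $\min(n+n',j)\leq\min(n,j)+\min(n',j)$. All three pass to the upper limit. Property (b) follows from $\delta_j(A)=\eta$ and $\delta_j(f)\leq f(\rho s_j)-f(\rho)$.
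\end{proof}

\textbf{Proof of Theorem \ref{T2}.} Fix $m\geq1$ and $v\in X^m$. By Lemma \ref{radius}, the right side of (\ref{main}) lies in $\mathcal P$, and hence so does the left side. Write $a=A(\rho)$ and $\varepsilon=B(\rho)$. Since $A_0$ is a polynomial, $\delta(B)=\delta(A)=\eta$. Since $\rho<1$, the function $\delta$ vanishes on $(1-t)^{-e}$ and $(1-t)^{-k}$. Applying $\delta$ to (\ref{main}) therefore gives
\begin{align*}
d(R_v)\rho\,\eta\leq\frac{q\eta}{(1-\rho)^e}+\frac{q}{(1-\rho)^k}\Bigl(&N^2\bigl((\varepsilon+\eta)^2(a+\eta)^{N-2}-\varepsilon^2a^{N-2}\bigr)\\
&+Nq\,b_L\rho^L\bigl((a+\eta)^{N-1}-a^{N-1}\bigr)\Bigr).
\end{align*}
This holds for every $\eta>0$. Dividing by $\eta$ and letting $\eta\to0$, we get
$$d(R_v)\rho\leq\frac{q}{(1-\rho)^e}+C_m\bigl(\varepsilon+\varepsilon^2+b_L\rho^L\bigr),$$
where $C_m$ does not depend on $L$. Now let $L\to\infty$. Both $\varepsilon$ and $b_L\rho^L$ tend to zero by Lemma \ref{radius}, so
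$$d(R_v)\leq q\rho^{-1}(1-\rho)^{-e}.$$
This bound is independent of $v$, which contradicts Lemma \ref{rank}. \qed

\subsection{Estimating the cohomology of $G_m$}

Here we prove Theorem \ref{T3}. Implied constants depend only on $G$, $K$ and the degree or the tuple length in question.

\begin{lem}\label{orbits}
For $c\geq1$, the group $K$ has $O((j+1)^{c-1})$ orbits on the $c$-tuples of distinct vertices of $X^j$.
\end{lem}

\begin{proof}
As $G$ is level transitive, $K$ has at most $q$ orbits on each level. This settles $c=1$. For $c\geq2$, let $u$ be the longest common prefix of the tuple. Up to the action of $K$ there are at most $qj$ choices for $u$. The letters following $u$ can be chosen in at most $|X|^c$ ways, and they divide the tuple into $s\geq2$ nonempty parts. The subgroups $\sigma_{ux}(K)$ of $K$ act independently on these parts. By induction each choice contributes $O((j+1)^{c-s})$ orbits, which gives the bound.
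\end{proof}

\textbf{Proof of Theorem \ref{T3}.} Take $K$ to be a level stabilizer, so that it suffices to treat $G/K^{(m)}$. If $G$ is not finitely presented, then $\phi(G)=1$. The lower bound is then Theorem \ref{T1}(b) for $n\geq2$, and is clear for $n=1$.

We prove $\dim H^n(G/K^{(m)})=O(m^{n-1})$ by induction on $n$. For $n=1$ this is finite generation. Let $n\geq2$. The induction hypothesis, Lemma \ref{index}(a) and the K\"unneth formula show that, for each fixed $s\geq0$,
\begin{equation}\label{ind}
\dim H^i(K^{(s)}/K^{(\mu)})=O(m^{i-1})\qquad(1\leq i<n,\ \ s\leq\mu\leq m).
\end{equation}

Since $K$ is finitely generated, we can fix $r$ with $K^{(r)}\leq\Phi(K)$. For $r<\mu\leq m$, let $V^i$ be the image of the restriction
$$H^i(K/K^{(\mu)})\longrightarrow H^i(K^{(r)}/K^{(\mu)}).$$
Let $W^i\leq V^i$ consist of the classes vanishing on $K^{(r+1)}/K^{(\mu)}$. Then $V^0=\F_p$ and $W^0=0$, and $V^1=0$ by the choice of $r$. By (\ref{ind}) and Lemma \ref{index}(c),
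\begin{equation}\label{VW}
\dim V^i=O(m^{i-1})\ \ (2\leq i<n),\qquad \dim W^i=O(m^{i-2})\ \ (2\leq i\leq n).
\end{equation}

Let $N_j$ be the kernel of $H^n(G/K^{(m)})\to H^n(K^{(j)}/K^{(m)})$. These subspaces increase with $j$, and $N_m$ is the whole space. By (\ref{ind}) and Lemma \ref{index}(c), $\dim N_r=O(m^{n-2})$. It remains to show, uniformly for $0\leq j<m-r$, that
\begin{equation}\label{step}
\dim N_{j+r+1}/N_{j+r}=O(m^{n-2}).
\end{equation}

Put $\mu=m-j$. Restriction embeds $N_{j+r+1}/N_{j+r}$ in the $G$-invariant part of
$$H^*(K^{(j+r)}/K^{(m)})=\bigotimes_{v\in X^j}H^*(K^{(r)}/K^{(\mu)}).$$
This restriction factors through $K^{(j)}/K^{(m)}$, so the image lies in $\bigotimes_vV^*$. The image also vanishes on $K^{(j+r+1)}/K^{(m)}$, so it lies in the kernel of $\bigotimes_vV^*\to\bigotimes_v(V^*/W^*)$.

Decompose this kernel according to the multidegree $\nu:X^j\to\{0,2,3,\ldots\}$, where $\sum_v\nu(v)=n$. The component of multidegree $\nu$ is
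$$\sum_{v\,:\,\nu(v)>0}\Bigl(W^{\nu(v)}\otimes\bigotimes_{w\neq v}V^{\nu(w)}\Bigr).$$
If $\nu$ is nonzero at $c$ vertices, this component has dimension $O(m^{n-c-1})$ by (\ref{VW}). An invariant class is determined by its components at one multidegree from each $G$-orbit. By Lemma \ref{orbits}, there are $O(m^{c-1})$ orbits with a given $c$. Summing over $c\leq n/2$ gives (\ref{step}). \qed

\subsection{Presentations of completions}

Here we prove Theorem \ref{T4} and the Proposition. Write $\Gamma=F/R$, where $F$ is the free group on a finite generating set $\mathcal S$ of $\Gamma$.

\begin{lem}\label{nakayama}
If $\hat\Gamma_p$ is finitely presented, there is a finite set $\mathcal R\subset R$ such that every homomorphism from $F$ to a residually $p$ group which kills $\mathcal R$ also kills $R$.
\end{lem}

\begin{proof}
We have $\hat\Gamma_p=\hat F_p/\bar R$, where $\bar R$ is the closure of $R$. By the five term exact sequence, the quotient of $\bar R$ by the closure of $\bar R^p[\bar R,\hat F_p]$ is finite. As $R$ is dense in $\bar R$, some finite $\mathcal R\subset R$ maps onto this quotient. Then $\mathcal R$ generates $\bar R$ as a closed normal subgroup \cite[\S3.9]{NSW}. The claim follows because every homomorphism from $F$ to a finite $p$-group extends to $\hat F_p$.
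\end{proof}

\begin{lem}\label{cover}
Suppose that $\Gamma$ consists of bounded automorphisms, and let $\mathcal R\subset R$ be finite. There are an integer $m$ and a normal subgroup $R'$ of $F$, with $\mathcal R\subset R'\leq R$, such that the kernel of $F/R'\to\Gamma_m$ embeds in a direct product of finitely many free groups.
\end{lem}

\begin{proof}
Choose sets $\Sigma(s)$ for $s\in\mathcal S$ and a common integer $D$, as in the definition of boundedness. Let $Y$ be the graph on $X^\omega$ with an edge $(\xi,s)$ from $\xi$ to $s(\xi)$ for each $s\in\mathcal S$. Define $Y_n$ on $X^n$ in the same way. Truncation $\xi\mapsto\xi_n$ is a covering map $Y\to Y_n$. In each of these graphs, a word in $\mathcal R$ traces a closed path from every vertex. We call these paths \emph{relator cycles}.

Call the edge $(\xi,s)$ \emph{singular} if $\xi\in\Sigma(s)$. Let $\Delta\subset Y$ be the union of the singular edges and the relator cycles through them. It is a finite graph. Choose $n$ so large that truncation is injective on the vertices of $\Delta$, and $s|_{\xi_n}=1$ for every non-singular edge $(\xi,s)$ of $\Delta$. We identify $\Delta$ with its image in $Y_n$. A relator cycle of $Y_n$ through a singular edge lifts to a relator cycle of $Y$ through that edge, and so lies in $\Delta$.

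Give the edge $(v,s)$ of $Y_n$ the label $\ell(v,s)=s|_v$. Extend labels to paths, multiplying from right to left and inverting on reversed edges. The path traced from $v$ by a word then has as its label the section of that word at $v$. In particular, relator cycles have trivial label. Non-singular edges have labels in $A_D$, and those in $\Delta$ have label $1$.

Let $\Delta_1,\ldots,\Delta_k$ be the components of $\Delta$, each with a base vertex. Let $B_i$ be the group of labels of closed paths in $\Delta_i$ at its base vertex. It is finitely generated, and we claim that it is finite.

Write each vertex of $\Delta$ as $\xi=\xi_n\xi'$. No point of any $\Sigma(s)$ other than $\xi$ begins with $\xi_n$. So the label of an edge of $\Delta$ from $\xi$ to $\zeta$ maps $\xi'$ to $\zeta'$, and has sections in $A_D$ at all vertices which are not prefixes of $\xi'$. These properties pass to reversed edges and to paths. Thus $B_i$ fixes a ray, and all its sections off this ray lie in $A_D$. The automorphisms with these two properties form a Cartesian power of the finite group $A_D\wr\Sym(|X|-1)$, with one factor for each vertex of the ray. Such a power is locally finite, which proves the claim.

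Choose a spanning tree of $\Delta_i$ containing a maximal forest of its non-singular edges. For a vertex $\xi$ of $\Delta_i$, let $h_\xi$ be the label of the tree path from the base vertex to $\xi$. If a non-singular edge of $\Delta$ joins $\xi$ to $\zeta$, then $h_\xi=h_\zeta$. Let $F_0$ be the free group with one generator $\tau(h)$ for each distinct automorphism $h$ among the $h_\xi$. Form the free product
$$\Lambda=A_D*B_1*\cdots*B_k*F_0 .$$
Define $\theta:\Lambda\to\Aut(X^*)$ by the inclusions of the finite factors and by $\tau(h)\mapsto h$.

We lift the labels to $\Lambda$. For an edge $z$ outside $\Delta$, put $\lambda(z)=\ell(z)\in A_D$. For an edge $z$ of $\Delta_i$ from $\xi$ to $\zeta$, put
$$\lambda(z)=\tau(h_\zeta)\,b_z\,\tau(h_\xi)^{-1},\qquad\text{where } b_z=h_\zeta^{-1}\ell(z)h_\xi\in B_i .$$
Then $\theta\lambda=\ell$, and $\lambda(z)=1$ for the non-singular edges of $\Delta$.

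The $\lambda$-label of a relator cycle with no singular edge lies in $A_D$. Any other relator cycle lies in some $\Delta_i$, so its $\lambda$-label lies in a conjugate of $B_i$. In both cases the label is killed by $\theta$, which is injective on these subgroups. Hence every relator cycle has trivial $\lambda$-label.

Send $s\in\mathcal S$ to its permutation of $X^n$ together with the coordinates $\lambda(v,s)$, $v\in X^n$. This defines a homomorphism
$$F\longrightarrow\Lambda\wr\Sym(X^n).$$
Let $R'$ be its kernel. We have just seen that $\mathcal R\subset R'$. Applying $\theta$ in each coordinate recovers the action of $F$ on $X^*$, so $R'\leq R$.

Choose $j$ such that $A_D$ and all the $B_i$ act faithfully on $X^j$. Let $\Lambda_0$ be the kernel of the action of $\Lambda$ on $X^j$ through $\theta$. It meets every conjugate of a finite factor trivially, so it is free by the Kurosh subgroup theorem. The kernel of $F/R'\to\Gamma_{n+j}$ embeds in $\Lambda_0^{X^n}$, so we may take $m=n+j$.
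\end{proof}

\textbf{Proof of Theorem \ref{T4}.} A finitely generated virtually abelian group is finitely presented, so (iii) implies (i). Passing to maximal pro-$p$ quotients shows that (i) implies (ii).

Assume (ii). Take $\mathcal R$ from Lemma \ref{nakayama}, and then $R'$ and $m$ from Lemma \ref{cover}. The kernel $M$ of $F/R'\to\Gamma_m$ is residually $p$, because free groups are. It is normal of $p$-power index in $F/R'$. Hence the core in $F/R'$ of a normal subgroup of $p$-power index in $M$ again has $p$-power index. It follows that $F/R'$ is residually $p$, and Lemma \ref{nakayama} gives $R'=R$.

Thus $\St_\Gamma(m)$ embeds in a direct product of free groups. If its projection to some factor were non-abelian, that free quotient would lift to a free subgroup of $\Gamma$, contrary to Nekrashevych's theorem. So $\St_\Gamma(m)$ is abelian, which proves (iii). \qed

The Proposition uses two further results. The second depends on the classification of finite simple groups.

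\begin{thm}[Lubotzky \cite{Lub}]
A finitely generated profinite group $W$ is finitely presented if and only if there is a constant $C$ such that $\dim H^2(W,M)\leq C\dim M$ for every prime $l$ and every finite simple $\F_l[[W]]$-module $M$.
\end{thm}

\begin{thm}[Guralnick, Kantor, Kassabov, Lubotzky {\cite[Theorem C]{GKKL}}]
If $M$ is a faithful irreducible module of a finite group $Q$ over a field, then $\dim H^2(Q,M)\leq18.5\dim M$.
\end{thm}

\textbf{Proof of the Proposition.} Let $Q$ be the Mathieu group $M_{11}$ acting on $X=\{1,\ldots,11\}$. It is simple and $4$-transitive, and its Schur multiplier is trivial. Let $Q$ act on $X^*$ by permuting the first letter. For $a\in Q$, let $\bar a$ fix the first level and have sections $(\bar a,a,1,\ldots,1)$ there. The group $\Gamma=\langle Q,\bar Q\rangle$ is perfect and consists of bounded automorphisms.

Each $\bar b$ has the conjugate $(\bar b,1,b,1,\ldots,1)$, whose commutator with $\bar a$ is $\sigma_1([\bar a,\bar b])$. So $\Gamma$ contains $\sigma_1(\bar Q)$, and then also $\sigma_2(Q)$. It follows that $\Gamma=\Gamma\wr Q$. Thus $\Gamma$ is regular branch over itself and is not virtually abelian, and $\St_\Gamma(m)=\Gamma^{X^m}$ is perfect. A nontrivial normal subgroup of a level transitive group contains the commutator subgroup of some rigid level stabilizer \cite{Gri00}. Here that commutator subgroup is $\St_\Gamma(m)$. So $W=\hat\Gamma$ is the inverse limit of the iterated wreath products $\Gamma_m$.

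For $m\geq1$, the base group $Q^{X^{m-1}}$ is the unique minimal normal subgroup of $\Gamma_m$. Hence every finite simple $\F_l[[W]]$-module $M$ is a faithful module for some $\Gamma_m$, $m\geq0$. The kernel of $W\to\Gamma_m$ is an inverse limit of finite groups whose composition factors are all isomorphic to $Q$. Since $H^1(Q,\F_l)=H^2(Q,\F_l)=0$, the same vanishing holds for this kernel. Therefore $H^2(W,M)=H^2(\Gamma_m,M)$, and the two theorems above show that $W$ is finitely presented. \qed

\begin{thebibliography}{99}

\bibitem{Bar} L. Bartholdi, Endomorphic presentations of branch groups, \emph{J. Algebra} 268 (2003), 419--443.

\bibitem{Ben} M. G. Benli, Profinite completion of Grigorchuk's group is not finitely presented, arXiv:1011.3880.

\bibitem{BGH} M. G. Benli, R. Grigorchuk and P. de la Harpe, Amenable groups without finitely presented amenable covers, \emph{Bull. Math. Sci.} 3 (2013), 73--131.

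\bibitem{BS} I. V. Bondarenko and I. O. Samoilovych, On finite generation of self-similar groups of finite type, \emph{Internat. J. Algebra Comput.} 23 (2013), 69--79.

\bibitem{Ers} A. Erschler, Automatically presented groups, \emph{Groups Geom. Dyn.} 1 (2007), 47--59.

\bibitem{FGU} G. A. Fern\'andez-Alcober, A. Garrido and J. Uria-Albizuri, On the congruence subgroup property for GGS-groups, \emph{Proc. Amer. Math. Soc.} 145 (2017), 3311--3322.

\bibitem{FZ} G. A. Fern\'andez-Alcober and A. Zugadi-Reizabal, GGS-groups: order of congruence quotients and Hausdorff dimension, \emph{Trans. Amer. Math. Soc.} 366 (2014), 1993--2017.

\bibitem{FK} S. Foss and D. Korshunov, Lower limits and equivalences for convolution tails, \emph{Ann. Probab.} 35 (2007), 366--383.

\bibitem{Gri84} R. I. Grigorchuk, Degrees of growth of finitely generated groups and the theory of invariant means, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 48 (1984), 939--985.

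\bibitem{Gri99} R. I. Grigorchuk, On the system of defining relations and the Schur multiplier of periodic groups generated by finite automata, in \emph{Groups St.\ Andrews 1997 in Bath, I}, Cambridge University Press, 1999, 290--317.

\bibitem{Gri00} R. I. Grigorchuk, Just infinite branch groups, in \emph{New Horizons in pro-$p$ Groups}, Birkh\"auser, 2000, 121--179.

\bibitem{GH} R. I. Grigorchuk and P. de la Harpe, Limit behaviour of exponential growth rates for finitely generated groups, in \emph{Essays on Geometry and Related Topics}, Monogr. Enseign. Math. 38, 2001, 351--370.

\bibitem{GKKL} R. M. Guralnick, W. M. Kantor, M. Kassabov and A. Lubotzky, Presentations of finite simple groups: profinite and cohomological aspects, \emph{Groups Geom. Dyn.} 1 (2007), 469--523.

\bibitem{King} J. D. King, Homological finiteness conditions for pro-$p$ groups, \emph{Comm. Algebra} 27 (1999), 4969--4991.

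\bibitem{Lub} A. Lubotzky, Pro-finite presentations, \emph{J. Algebra} 242 (2001), 672--690.

\bibitem{Nek} V. Nekrashevych, Free subgroups in groups acting on rooted trees, \emph{Groups Geom. Dyn.} 4 (2010), 847--862.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of Number Fields}, second edition, Springer, 2008.

\bibitem{Neu} P. M. Neumann, Some questions of Edjvet and Pride about infinite groups, \emph{Illinois J. Math.} 30 (1986), 301--316.

\bibitem{Rud} W. Rudin, Limits of ratios of tails of measures, \emph{Ann. Probab.} 1 (1973), 982--994.

\bibitem{Seg} D. Segal, The finite images of finitely generated groups, \emph{Proc. London Math. Soc.} 82 (2001), 597--613.

\bibitem{TK} A. A. Teixeira and D. H. Kochloukova, On the residual finiteness of the non-abelian exterior square of wreath products and the Grigorchuk group, arXiv:2610.10417.

\end{thebibliography}

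\end{document}
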